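\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[definition]{Question}

\begin{document}
\title{Inscribability for polytopes with few vertices via a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every $m$-neighborly $d$-polytope with at most $d+2m+1$ vertices is projectively
equivalent to an inscribed polytope, and that every simplicial $d$-polytope with at most $d+4$
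vertices is inscribable. Both bounds are sharp.
This gives a short proof, without a computer, of all of Firsching's inscribability results in
dimensions $5$, $6$ and $7$, and of the smallest ones in dimension~$4$.
It is only a partial replacement for his classification: we do not reprove his numbers of
combinatorial types, nor his results on larger $4$-polytopes.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Previous results}
Which polytopes can be realized with all their vertices on a sphere? The question goes back to
Steiner, and the first polytopes without such a realization were found by Steinitz. In dimension $3$
it was answered by Hodgson, Rivin and Smith \cite{HRS92}. For the history and for higher dimensions
see the survey by Padrol and Ziegler \cite{PZ16}.

From dimension $4$ on, inscribed realizations have been obtained in two ways.
\begin{itemize}
\item Special families are inscribed by a construction. Carath\'eodory did this for cyclic polytopes
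of even dimension. Gonska and Ziegler \cite{GZ13} determined the inscribable stacked polytopes.
Gonska and Padrol \cite{GP16} inscribed a large family of neighborly polytopes built by
lexicographic liftings; not all neighborly polytopes arise in this way.
\item Complete families are inscribed by computer, one combinatorial type at a time.
Firsching \cite{F17} started from the lists of neighborly oriented matroids of Miyata and Padrol
\cite{MP15} and of $3$-spheres of Lutz \cite{L08}. With a nonlinear solver and certificates of
non-realizability he classified the families in Table~\ref{tab}. He inscribed every neighborly
polytope that he realized, and conjectured that $2$-neighborly simplicial polytopes are always
inscribable. Doolittle et al.\ \cite{D20} list inscribed coordinates for the $4$-polytopes with at
most $7$ vertices, and Chen, Gouveia, Hare and Wiebe \cite{CGHW25} propose a numerical method based
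on semidefinite programming.
\end{itemize}
To our knowledge, the only proof that the complete families in dimensions $5$, $6$ and $7$ in
Table~\ref{tab} are inscribable has been to enumerate them and to check coordinates for each member.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l|l}
$d$ & family & $n$ in \cite{F17} & types, quoted from \cite{F17} & proved inscribable here\\\hline
$4$ & neighborly & $9$ & $23$ & $n\leq 9$\\
$5$ & simplicial neighborly & $9$; $10$ & $126$; $159\,375$ & $n\leq 10$\\
$6$ & neighborly & $10$; $11$ & $37$; $42\,099$ & $n\leq 13$\\
$6$ & simplicial $2$-neighborly & $10$ & $4\,523$ & $n\leq 11$\\
$7$ & simplicial neighborly & $11$ & $35\,993$ & $n\leq 14$\\
$4$ & simplicial & $\leq 8$ & $45$ & $n\leq 8$\\\hline
$4$ & neighborly & $10$; $11$; $12$ & $431$; $13\,935$; $\geq 556\,061$ & not covered\\
$4$ & simplicial & $9$; $10$ & $1\,142$; $162\,004$ & not covered
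\end{tabular}
\caption{Families of $d$-polytopes with $n$ vertices treated in \cite[Sect.~3.1 and 3.2]{F17}.
The families in the last row contain non-inscribable polytopes.}\label{tab}
\end{table}

\subsection{Our contributions}
We prove that the families in the upper part of Table~\ref{tab}, which contain more than $240\,000$
combinatorial types, are inscribable. The proof uses no list of polytopes and no result of
\cite{F17}. For the five neighborly and $2$-neighborly rows there is a single reason
(Theorem~\ref{main}):
\begin{center}
\emph{Every $m$-neighborly $d$-polytope with at most $d+2m+1$ vertices\\ has a projective image
that is inscribed.}
\end{center}
So one does not have to search for a good realization, since any realization will do. The complete
proof consists of Sections \ref{fixed} and \ref{split} and two further lines, and it needs only
linear algebra and Brouwer's fixed point theorem. The same method, together with two explicit
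constructions, inscribes all simplicial $d$-polytopes with at most $d+4$ vertices
(Theorem~\ref{simplicial}).

Two ingredients are borrowed. Testing for an ellipsoid through given points by means of their
dependencies is the point of view of Saunderson, Chandrasekaran, Parrilo and Willsky
\cite{SCPW12}, who study centered ellipsoids by semidefinite duality. Here the hyperplane at
infinity varies as well, so the problem is no longer convex, and a fixed point takes the place of
duality. The interpolation in Step~2 of Section~\ref{split} is the Lov\'asz extension of a set
function \cite{Lo83}.

\subsection{What is not proved, and remaining questions}
We fall short of the full results of \cite{F17} in two respects.
\begin{enumerate}[\rm i)]
\item We do not decide which spheres are polytopal. All numbers of combinatorial types in
Table~\ref{tab} still rest on the computations in \cite{F17} and its sources.
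\item We do not treat the last two rows of Table~\ref{tab}, nor the further applications in
\cite[Sect.~3.3 and 3.4]{F17}.
\end{enumerate}
For the last two rows the obstacle is real. Some neighborly $4$-polytope with $10$ vertices has no
inscribed projective image (Proposition~\ref{sharp}), so a proof for this family has to change the
realization.

Theorem~\ref{main} proves Firsching's conjecture for up to $d+5$ vertices in every dimension. This
leaves the following as the next case.
\begin{question}
Is every $2$-neighborly simplicial $d$-polytope with $d+6$ vertices inscribable? Is there a proof
for $d=4$ that avoids enumeration?
\end{question}

\section{Methods for finding inscriptions}
\setcounter{subsection}{-1}
\subsection{Definitions and notations}
Let $P\subset\R^d$ be a $d$-polytope with vertices $p_1,\dots,p_n$. We write
$[n]=\{1,\dots,n\}$ and $\bar p_i=(p_i,1)\in\R^{d+1}$. For standard facts on polytopes we refer to
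\cite{G03}.

\begin{definition}[simplex faces, neighborly]
Let $\Delta$ be the family of all $S\subseteq[n]$ such that $\{p_i\mid i\in S\}$ is the vertex set
of a face of $P$ that is a simplex, the empty face included. The polytope $P$ is
\emph{$m$-neighborly} if $\Delta$ contains all sets with at most $m$ elements, and
\emph{neighborly} if it is $\lfloor d/2\rfloor$-neighborly.
\end{definition}
The family $\Delta$ is closed under taking subsets. For each $S\in\Delta$ there is a linear form on
$\R^{d+1}$ that vanishes at $\bar p_i$ for $i\in S$ and is positive at all other $\bar p_i$.

\begin{definition}[inscribed, inscribable, projectively inscribed]
A polytope is \emph{inscribed} if its vertices lie on a sphere, and \emph{inscribable} if it is
combinatorially equivalent to an inscribed polytope. It is \emph{projectively inscribed} if some
projective transformation, with denominator positive on the polytope, maps it to an inscribed
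polytope.
\end{definition}
Such transformations preserve the face lattice and the oriented matroid of the vertices. In
particular, projectively inscribed polytopes are inscribable.

\begin{definition}[dependencies, corank]
The space of \emph{dependencies} of $P$ is
\[\Lambda=\Big\{\lambda\in\R^n \;\Big|\; \sum_{i=1}^n\lambda_i\bar p_i=0\Big\}.\]
Its dimension $k=n-d-1$ is the \emph{corank} of $P$.
\end{definition}
The orthogonal complement of $\Lambda$ consists of the vectors $(g(\bar p_1),\dots,g(\bar p_n))$,
where $g$ is a linear form on $\R^{d+1}$.

\subsection{Finding inscriptions as a fixed point problem}\label{fixed}
\begin{proposition}\label{brouwer}
Suppose that to each $\lambda\in\Lambda$ with $|\lambda|\leq1$ we can assign, continuously in
$\lambda$, a positive definite quadratic form $q_\lambda$ on $\R^{d+1}$ and a linear form
$h_\lambda$ that is positive at all $\bar p_i$, such that
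\begin{equation}\label{outward}
\sum_{i=1}^n\lambda_i\,\frac{q_\lambda(\bar p_i)}{h_\lambda(\bar p_i)}>0
\qquad\text{whenever }|\lambda|=1.
\end{equation}
Then $P$ is projectively inscribed.
\end{proposition}
\begin{proof}
Let $v(\lambda)$ be the orthogonal projection to $\Lambda$ of the vector
$\big(q_\lambda(\bar p_i)/h_\lambda(\bar p_i)\big)_{i\in[n]}$. If $v$ had no zero, then by
Brouwer's theorem the map $\lambda\mapsto -v(\lambda)/|v(\lambda)|$ of the unit ball of $\Lambda$
to itself would have a fixed point. This would be a unit vector with
$\langle\lambda,v(\lambda)\rangle<0$, contrary to \eqref{outward}.

Let $q$ and $h$ be the forms at a zero of $v$. There is then a linear form $g$ with
$q(\bar p_i)/h(\bar p_i)=g(\bar p_i)$ for all $i$. The points $z_i=\bar p_i/h(\bar p_i)$ are the
vertices of a projective image of $P$ in the hyperplane $\{h=1\}$, and they satisfy
$q(z_i)=g(z_i)$. Take $q$ as the squared Euclidean norm on $\R^{d+1}$. Completing the square shows
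that all $z_i$ have the same distance from one point, hence also from the orthogonal projection of
that point to $\{h=1\}$.
\end{proof}

\subsection{A combinatorial criterion}\label{split}
To achieve \eqref{outward} we make the terms with $\lambda_i>0$ dominate. If there are more than
$k$ of them, we enlarge their numerators, using a hyperplane through all the other vertices. If
there are at most $k$, we shrink some of their denominators, using a supporting hyperplane. The
following condition lets us choose these supporting hyperplanes continuously.

\begin{theorem}\label{criterion}
Suppose that the vertices of $P$ are numbered in such a way that every $S\subseteq[n]$ with
$|S|\leq k$ is a union $S'\cup S''$ of two sets in $\Delta$, where all elements of $S'$ are smaller
than all elements of $S''$. Then $P$ is projectively inscribed.
\end{theorem}
\begin{proof}
\textbf{Step 1: Two linear forms for each set.}
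For $S\subseteq[n]$ put
\[\sigma(S)=\big\{i\in S \;\big|\; S\cap\{i,\dots,n\}\notin\Delta\big\}.\]
Since $\Delta$ is closed under subsets, $S\subseteq T$ implies $\sigma(S)\subseteq\sigma(T)$. If
$S\notin\Delta$, then $\sigma(S)$ contains $\min S$. If $|S|\leq k$, then $\sigma(S)\subseteq S'$,
and so $\sigma(S)\in\Delta$. We fix linear forms $g_S$ and $f_S$ as follows.
\begin{itemize}
\item If $|S|\leq k$ and $\sigma(S)\neq\emptyset$, let $g_S$ vanish at $\bar p_i$ for
$i\in\sigma(S)$ and be positive at all other $\bar p_i$. Otherwise let $g_S=0$.
\item If $|S|>k$, let $f_S\neq0$ vanish at $\bar p_i$ for all $i\notin S$. This is possible because
there are at most $n-k-1=d$ such indices. Otherwise let $f_S=0$.
\end{itemize}

\textbf{Step 2: Interpolation.}
For $\lambda\in\Lambda$ with $|\lambda|\leq 1$ and for $0\leq t<1$ put
$S_t=\{i\mid\lambda_i>t\}$, and define
\[a_\lambda=\int_0^1 g_{S_t}\,dt,\qquad b_\lambda=\int_0^1 f_{S_t}^{\,2}\,dt .\]
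Then $a_\lambda$ is a linear form that is nonnegative at all $\bar p_i$, and $b_\lambda$ is a
positive semidefinite quadratic form. Both are continuous in $\lambda$, because replacing $\lambda$
by $\mu$ changes $S_t$ only for $t$ in a set of measure at most $\sum_i|\lambda_i-\mu_i|$. The sets
$S_t$ decrease with $t$, and each set that occurs does so on an interval of positive length.

Now let $|\lambda|=1$. Then $S_0\notin\Delta$. Otherwise, applying a linear form that defines the
face $S_0$ to $\sum_i\lambda_i\bar p_i=0$ would show that $\lambda$ has no negative entry, although
$\sum_i\lambda_i=0$. We obtain two properties.
\begin{enumerate}[\rm a)]
\item \emph{If $|S_0|\leq k$, then $\{i\mid a_\lambda(\bar p_i)=0\}$ is a nonempty subset of
$S_0$.}

Indeed, it is the intersection of the nonempty sets among the $\sigma(S_t)$. These form a finite
chain, which contains $\sigma(S_0)$.
\item \emph{We have $b_\lambda(\bar p_i)=0$ for $i\notin S_0$. If $|S_0|>k$, then
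$b_\lambda(\bar p_i)>0$ for some $i\in S_0$.}

The first claim holds because $S_t\subseteq S_0$. The second holds because the $\bar p_i$ span
$\R^{d+1}$, so that $f_{S_0}$ does not vanish at all of them.
\end{enumerate}

\textbf{Step 3: Two constants.}
For $\varepsilon>0$ and $R>0$, the forms
\[h_\lambda(x)=a_\lambda(x)+\varepsilon x_{d+1},\qquad q_\lambda(x)=|x|^2+R\,b_\lambda(x)\]
have the continuity and positivity required in Proposition~\ref{brouwer}. The sum in
\eqref{outward} equals $A_\varepsilon(\lambda)+R\,B_\varepsilon(\lambda)$, where
\[A_\varepsilon(\lambda)=\sum_{i=1}^n\frac{\lambda_i\,|\bar p_i|^2}{a_\lambda(\bar p_i)+\varepsilon},
\qquad
B_\varepsilon(\lambda)=\sum_{i=1}^n\frac{\lambda_i\,b_\lambda(\bar p_i)}{a_\lambda(\bar p_i)+\varepsilon}.\]
Let $Z$ be the set of unit vectors in $\Lambda$ with at most $k$ positive entries. It is compact.

We claim that $A_\varepsilon>0$ on $Z$ for some $\varepsilon>0$. If not, there are
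$\varepsilon_\nu\to0$ and $\lambda^\nu\to\lambda$ in $Z$ with
$A_{\varepsilon_\nu}(\lambda^\nu)\leq0$. Along this sequence the terms with
$a_\lambda(\bar p_i)>0$ stay bounded. By a) there is at least one other term, and each other term
has $\lambda_i>0$ and hence tends to $+\infty$. This is a contradiction.

Fix such an $\varepsilon$. By b), $B_\varepsilon$ is nonnegative on the unit sphere of $\Lambda$
and positive outside $Z$. In particular it is positive on the compact set of unit vectors where
$A_\varepsilon\leq0$. Hence \eqref{outward} holds for large $R$, and Proposition~\ref{brouwer}
applies.
\end{proof}

\section{Results}
\subsection{Inscriptions of neighborly polytopes}
\begin{theorem}\label{main}
Every $m$-neighborly $d$-polytope with at most $d+2m+1$ vertices is projectively inscribed.
\end{theorem}
\begin{proof}
Here $k\leq 2m$. In any numbering, a set of at most $2m$ vertices splits into an initial and a
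final part with at most $m$ elements each. Both are in $\Delta$, so Theorem~\ref{criterion} applies.
\end{proof}

\begin{corollary}\label{families}
The following polytopes are inscribable, whether or not they are simplicial.
\begin{enumerate}[\rm i)]
\item All neighborly $4$-polytopes with at most $9$ vertices.
\item All neighborly $5$-polytopes with at most $10$ vertices.
\item All neighborly $6$-polytopes with at most $13$ vertices, and all $2$-neighborly $6$-polytopes
with at most $11$ vertices.
\item All neighborly $7$-polytopes with at most $14$ vertices.
\item All $d$-polytopes with at most $d+3$ vertices, and all $2$-neighborly $d$-polytopes with at
most $d+5$ vertices.
\end{enumerate}
The simplicial ones can be inscribed in the unit sphere with rational coordinates.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} with $m=1$, $2$ or $3$. For the last statement we argue as in
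\cite[Sect.~2.2]{F17}: rational points are dense in the unit sphere, and a small perturbation of
the vertices does not change the type of a simplicial polytope.
\end{proof}

\subsection{Simplicial \texorpdfstring{$d$}{d}-polytopes with \texorpdfstring{$d+4$}{d+4} vertices}
For $d=4$ the next theorem gives the sixth row of Table~\ref{tab}. We use the following fact
\cite[Sect.~6.1]{G03}: the boundary complex of a simplicial $e$-polytope with $e+2$ vertices has
exactly two minimal non-faces, and they partition the vertex set.

\begin{theorem}\label{simplicial}
Every simplicial $d$-polytope with at most $d+4$ vertices is inscribable.
\end{theorem}
\begin{proof}
Polygons are inscribable, so by Corollary~\ref{families} we may assume $d\geq3$ and $n=d+4$, that
is, $k=3$. Let $H$ be the graph on the vertices of $P$ whose edges are the non-edges of $P$.

\medskip\noindent\emph{Case 1: $H$ is bipartite.}
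Number the vertices of one color class first. For $a<b<c$, one of the pairs $\{a,b\}$ and $\{b,c\}$
lies within a color class and is thus an edge of $P$. Sets with at most two elements split
trivially. So Theorem~\ref{criterion} applies.

\medskip\noindent\emph{Case 2: A shortest odd cycle $v_1,\dots,v_\ell$ of $H$ has length
$\ell\geq5$.}
We read indices modulo $\ell$. The cycle has no chord, so the link of $v_i$ in $P$ contains the
vertices $v_{i+2},\dots,v_{i+\ell-2}$. It contains neither $v_{i-1}$ nor $v_{i+1}$. This link is
the boundary of a simplicial $(d-1)$-polytope, and it has the missing edge $\{v_{i+2},v_{i+3}\}$.
As $d-1\geq2$, it is not the boundary of a simplex. Hence it has exactly $d+1$ vertices, and its
two minimal non-faces partition them.

If $\ell\geq7$, then $\{v_{i+3},v_{i+4}\}$ is a second minimal non-face, which meets the first. So
$\ell=5$, and the second minimal non-face is the set $T$ of the $d-1$ vertices off the cycle.
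Therefore the facets through $v_i$ consist of $v_i$, one of $v_{i\pm2}$, and all but one element of
$T$. Every facet contains some $v_i$, since $|T|<d$. Thus $P$ has the type of the direct sum of a
pentagon and a $(d-2)$-simplex. Placing a regular pentagon and a regular simplex on the unit
spheres of the two summands of $\R^2\oplus\R^{d-2}$ inscribes it.

\medskip\noindent\emph{Case 3: $H$ contains a triangle $u_1,u_2,u_3$.}
We first determine the facets of $P$. Perturb the vertices into general position. Let $W$ be the
set of the other $d+1$ vertices, let $x_w$ ($w\in W$) be the barycentric coordinates with respect
to $W$, and put
\[W_j=\{w\in W\mid x_w(u_j)<0\}\qquad(j=1,2,3).\]
These sets are nonempty proper subsets of $W$. All edges at $u_j$ end in $W$, so $P$ and
$\conv(W\cup\{u_j\})$ span the same cone at $u_j$. Hence the facets of $P$ are
\begin{equation}\label{facets}
\{u_j\}\cup W\setminus\{s,t\}\quad(s\in W_j,\ t\in W\setminus W_j)
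\qquad\text{and}\qquad
W\setminus\{w\}\quad(w\notin W_1\cup W_2\cup W_3).
\end{equation}
A facet of the first kind is defined by the function
$\varphi_{jst}=x_t(u_j)\,x_s-x_s(u_j)\,x_t$, which is positive at all vertices outside this facet.

The sets $W_j$ are pairwise disjoint. To see this, suppose that $s\in W_i\cap W_j$ with $i\neq j$,
and choose $t\in W\setminus W_j$. The inequality $\varphi_{jst}(u_i)>0$ forces $x_t(u_i)>0$. So
$\varphi_{ist}$ defines a facet too, which is impossible because
$\varphi_{ist}(u_j)=-\varphi_{jst}(u_i)<0$.

Now we construct an inscribed polytope with the facets \eqref{facets}. In the hyperplane
$\sum_w x_w=1$ of $\R^W$, represent $w\in W$ by the unit vector $e_w$. The sphere through these
points is the zero set of
\[Q(x)=\tfrac12\Big(\big(\textstyle\sum_w x_w\big)^2-\sum_w x_w^2\Big).\]
Choose one element in each $W_j$. Let $y\in\R^W$ have the entry $1$ at these three elements and
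the entry $\delta$ elsewhere. Let $y^j(c)$ arise from $y$ by multiplying the entries in $W_j$ by
$-c$. For $\delta=0$ the vector $y^j(c)$ has coordinate sum $2-c$, and $Q(y^j(c))=1-2c$. So for
small $\delta>0$ there are $c_1,c_2,c_3\in(0,1)$ such that $y^j(c_j)$ has positive coordinate sum
and $Q(y^j(c_j))=0$. Represent $u_j$ by the multiple of $y^j(c_j)$ with coordinate sum $1$. Let
$P'$ be the convex hull of these $d+4$ points on the sphere.

For $s\in W_j$ and $t\in W\setminus W_j$, the form $y_t\,x_s+c_j\,y_s\,x_t$ vanishes at $y^j(c_j)$
and at $e_w$ for $w\neq s,t$. It is positive at $e_s$ and $e_t$. For $i\neq j$ we have
$s\notin W_i$, so its value at $y^i(c_i)$ is $y_sy_t(1+c_j)$ or $y_sy_t(1-c_ic_j)$, which is
positive. For $w\notin W_1\cup W_2\cup W_3$, the form $x_w$ is positive at $e_w$ and at all
$y^j(c_j)$, and it vanishes at the remaining points. Thus every set in \eqref{facets} is a facet
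of $P'$. Each ridge of one of these facets lies in a second one, and the facet-ridge graph of $P'$
is connected. So $P'$ has no other facets.
\end{proof}

\subsection{Sharpness of the bounds}
Gonska and Ziegler \cite[Th.~1]{GZ13} proved that a stacked polytope is inscribable if and only if
all nodes of its dual tree have degree at most $3$. For $d\geq3$, stacking onto four facets of a
$d$-simplex therefore gives a non-inscribable simplicial polytope with $d+5$ vertices. So the bound
in Theorem~\ref{simplicial} is sharp. For Theorem~\ref{main} we use the classical fact that a
quadric through sufficiently many points of the moment curve contains the whole curve.

\begin{proposition}\label{sharp}
For all $m\geq1$ and $d\geq2m$ there is an $m$-neighborly $d$-polytope with $d+2m+2$ vertices that
is not projectively inscribed.
\end{proposition}
\begin{proof}
First let $d=2m$ and $\gamma(t)=(t,t^2,\dots,t^{2m})$. The cyclic polytope with the vertices
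$\gamma(0),\dots,\gamma(4m+1)$ is simplicial and $m$-neighborly. Move $\gamma(0)$ slightly towards
$\gamma(1)$, to a point $p$. The resulting polytope $P$ has the same combinatorial type.

Suppose that $P$ is projectively inscribed. Pull back the equation of the sphere and clear
denominators. This gives a polynomial $Q$ of degree at most $2$ that vanishes at the vertices of
$P$ and is negative at all other points of $P$. The polynomial $Q(\gamma(t))$ has degree at most
$4m$ and the zeros $1,\dots,4m+1$, so $Q(\gamma(0))=0$. Hence $Q$ vanishes at the three collinear
points $\gamma(0)$, $p$ and $\gamma(1)$. It therefore vanishes on the segment from $p$ to
$\gamma(1)$, a contradiction.

For $d>2m$ take an iterated pyramid over $P$. It is $m$-neighborly with $d+2m+2$ vertices, and the
same argument applies in its face $P$.
\end{proof}
Cyclic polytopes of even dimension are inscribable, so these examples do not contradict Firsching's
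conjecture. They show that beyond $d+2m+1$ vertices the choice of the realization matters.

\end{document}
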